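\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\define}{\textbf}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{ex*}{Example}

\begin{document}

\title[Formulas for all isotropic degeneracy loci]{Raising operator formulas for all isotropic degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed Chern class formula for every degeneracy locus of type B, C, or D, that is, for every relative position of two partial isotropic flags. The formula is a single product of raising operators applied to a monomial, with Euler class corrections in type D. It does not depend on the rank of the ambient bundle, and it extends to $K$-theory. For a chain of rank conditions it specializes to the theta- and eta-polynomials of Anderson and Fulton.

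We also show that their hypotheses on a chain are insufficient already in type C, and determine when their type C locus is the intended Schubert variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Two isotropic flags $E_\bullet$ and $F_\bullet$ in a symplectic or orthogonal vector bundle $V$ stratify the base according to the numbers $\dim(E_p\cap F_q)$. The degeneracy locus problem is to express the class of the closure of each stratum through the Chern classes of the given bundles.

Anderson and Fulton \cite{AF} considered the loci given by a \emph{triple} $\tau=(\mathbf k,\mathbf p,\mathbf q)$. Here the conditions are $\dim(E_{p_i}\cap F_{q_i})\geq k_i$, and the spaces $E_{p_i}\cap F_{q_i}$ form a chain. Their answer in type C is the multi-theta polynomial
\begin{equation}\label{e.theta}
 \prod_{i<j\leq \ell}(1-R_{ij})\prod_{j\leq\ell,\ i\leq\rho_j}(1+R_{ij})^{-1}\cdot c(1)_{\lambda_1}\cdots c(\ell)_{\lambda_\ell},
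\end{equation}
in which the $R_{ij}$ are raising operators and each $c(j)$ has the form $c(V-E_p-F_q)$. It extends the Pfaffians of Kazarian \cite{K} and the Grassmannian formulas of Buch, Kresch, and Tamvakis \cite{BKT1,BKT2}. The chain condition is a strong restriction: Lambert \cite{L} showed that the resulting signed permutations avoid thirteen patterns, four of which have length three. In type D, even some Grassmannian loci are left out. Tamvakis \cite{T2}, who found errors in \cite{AF}, proved formulas of the same shape for his \emph{amenable} elements, which include all Grassmannian ones. Versions in $K$-theory appear in \cite{HIMN} for Grassmannians of types B and C, and in \cite{A} for triples. For general loci there are Tamvakis's positive sums of products of theta or eta and Schur polynomials \cite{T1}, and, in $K$-theory, polynomials in the Chern roots of two complete flags \cite{KN}.

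Our purpose is to remove the chain condition while keeping a single product formula. We replace the chain by a sublattice of the plane, and call the resulting data a \emph{lattice triple}.

\begin{thm*}
Every degeneracy locus of type C, B, or D is the locus $\Omega_\tau$ of an explicit lattice triple $\tau$. For every lattice triple, the class of $\Omega_\tau$ is given as follows.
\begin{enumerate}
\item[(C)] $[\Omega_\tau]=R^\tau\cdot c(1)_{\lambda_1}\cdots c(N)_{\lambda_N}$.
\item[(B)] $2^r[\Omega_\tau]=R^\tau\cdot c(1)_{\lambda_1}\cdots c(N)_{\lambda_N}$.
\item[(D)] $2^r[\Omega_\tau]=\Eta_\tau$.
\end{enumerate}
Here $R^\tau$ is a product of factors $(1-R_{ij})^{\pm1}$ and $(1+R_{ij})^{-1}$, and $\Eta_\tau$ is a product of the same kind in which $r$ factors carry an Euler class.
\end{thm*}

The precise statements are Theorems~\ref{t.C}, \ref{t.B}, and \ref{t.D} and their corollaries. The operators and indices are read directly from the rank conditions, and are independent of the rank of $V$. No Chern roots are needed. The formulas involve only $V$, the bundles named in the conditions, their orthogonal complements, and, in type D, one maximal isotropic bundle for each flag. Theorem~\ref{t.K} computes the structure sheaves of all these loci, with $2$ inverted in types B and D. Like \eqref{e.theta}, and unlike the formulas of \cite{T1}, ours are not free of cancellation.

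For a chain, the type C formula is exactly \eqref{e.theta}. Our hypothesis on the chain differs from that of \cite{AF}, and it has to. Remark~\ref{r.AF} gives a type C triple in their sense whose locus has the wrong codimension. It also shows that our hypothesis is necessary and sufficient for their locus to be the Schubert variety they attach to the triple.

The proof keeps the four steps of \cite{AF}. The basic case is a pushforward from one projective bundle. The dominant case shows that certain singular towers are reduced and irreducible, and the main case deduces the formula for chains. In the general case, one boundary of the lattice is treated as a chain, and the remaining conditions turn out to be linear and transverse. In type D the dominant locus can be reducible, and we isolate the correct component by first moving the flag $F_\bullet$.

We work on a nonsingular quasi-projective variety $X$, over an algebraically closed field of characteristic not $2$. For a virtual bundle $W$, put
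\[
 W(z)=\sum_d c_d(W)\,z^{\rk W-d},
\]
and let $\Res$ denote the coefficient of $z^{-1}$. Three standard facts will be used. In them $H$ is a vector bundle, $L$ is a line bundle, and $t=c_1(L^*)$.
\begin{enumerate}[(a)]
\item $(W+W')(z)=W(z)W'(z)$, $\;L(z)=z-t$, and $L^*(z)=z+t$.
\item The zero scheme of a regular section of $L^*\otimes H$ has class $H(t)$.
\item If $L$ is the tautological subbundle on $\pi\colon\P(H)\to X$, then $\pi_*f(t)=\Res f(z)/H(z)$. In particular $\pi_*t^{\rk H-1}=1$.
\end{enumerate}

Several ingredients come from earlier work. The towers go back to Kempf and Laksov \cite{KL} and to \cite{K}, and the use of residues to push forward along them follows \cite{R,DP}. Their singular isotropic versions occur for Grassmannians in \cite{HIMN,D}. Resolutions by a grid of subspaces were studied in type A by Cibotaru \cite{C}, and nested products like ours appear in the quiver formulas of Rim\'anyi \cite{R} and the type A weight functions of \cite{RTV}. The induction in Lemma~\ref{l.irr} is a geometric counterpart of the left divided differences of \cite{IM}. The Euler classes are those of Edidin and Graham \cite{EG} and, in $K$-theory, of Anderson \cite{A}. All references to \cite{AF} are to the revision of September 2019.

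\section{Type C: symplectic forms}\label{s.C}

Let $V$ be symplectic of rank $2n$. For $1\leq p,q\leq n$, the symbols $E_p$ and $F_q$ denote members of two isotropic flags, of ranks $n+1-p$ and $n+1-q$. Put $F_{n+1}=0$ and $F_{-m}=F_{m+1}^\perp$ for $1\leq m\leq n$. The flags may be partial. A \define{position} is a pair $(p,q)$ with $1\leq p,|q|\leq n$. Positions are ordered as the spaces $E_p\cap F_q$ are: $(p,q)\preceq(p',q')$ if $p\geq p'$ and $q\geq q'$.

We regard a list $\tau=(\mathbf k,\mathbf p,\mathbf q)$ as a function $k$ on a set $S$ of positions. It is a \define{lattice triple} if it satisfies three conditions. The first two are:
\begin{enumerate}
\item[(t1)] $S$ is closed under coordinatewise maximum and minimum.
\item[(t2)] Some pair of isotropic flags in a fiber of $V$ has $\dim(E_p\cap F_q)=k(p,q)$ for all $(p,q)\in S$.
\end{enumerate}

The elements of $S$ with first coordinate $p$ form \emph{row $p$}. Let $(p,\alpha(p))$ be the first element of this row with respect to $\preceq$. By (t1), $\alpha$ is weakly increasing. Let $p^*$ be the largest row index less than $p$, if there is one. Call $s=(p,q)\in S$ \define{inner} if $p^*$ exists and $q<\alpha(p^*)$. The other elements of $S$ form the \define{rim}. The rim is a chain, and it contains the first element of each row and the largest element of $S$. If $S$ is a chain, it equals its rim.

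For $s$ on the rim, let $s^-$ be its predecessor on the rim. For inner $s=(p,q)$, let $s^-$ be its predecessor in its row, and put $s^+=(p^*,q)$; this lies in $S$ by (t1). List the rim in increasing order, followed by the inner positions, by increasing $p$ and then decreasing $q$. Both $s^-$ and $s^+$ come before $s$ in this list.

Give each $s$ in turn a \emph{block} consisting of the next $k(s)-k(s^-)$ positive integers, where $k(s^-)=0$ for the first $s$. Let $1,\ldots,N$ be all the indices so obtained, and $1,\ldots,\ell$ those from the rim. For $j$ in the block of $s$, write $(p_j,q_j)=s$, and let $m_j$ be the number of larger indices in the block. Thus $q_1\geq\cdots\geq q_\ell$. For $j\leq\ell$, define
\[
 \rho_j=\#\{i<j\mid q_i+q_j>0\},\qquad
 v_j=\min\big(\mathbb Z_{\geq q_j}\smallsetminus\{v_1,\ldots,v_{j-1}\}\big),
\]
and let $A=\{v_1,\ldots,v_\ell\}$. The third condition is:
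\begin{enumerate}
\item[(t3)] $A\cap(-A)=\emptyset$.
\end{enumerate}
The set $A$ contains all the integers in $[q_j,v_j]$. It lies in $[-n,n]$, because (t2) gives $\rk F_{q_j}\geq j$.

Introduce formal line bundles $L_1,\ldots,L_N$, with $c_1(L_j^*)=z_j$. For $j$ in the block of $s$, put
\[
 K_s=K_{s^-}+\sum_i L_i,\qquad D_j=K_{s^-}+\sum_{i\leq j}L_i,\qquad D_j^-=D_j-L_j,
\]
where the sums run over the block, and $K_{s^-}=0$ for the first $s$. So $K_s$ has rank $k(s)$, and $D_j=L_1+\cdots+L_j$ for $0\leq j\leq\ell$. For $j$ in the block of $s=(p,q)$, set
\begin{equation}\label{e.W}
 W_j=\begin{cases}
 V-E_p-F_q+D_{j-1}-D_{\rho_j}^* & \text{if } j\leq \ell,\\
 E_{p^*}-E_p+D_j^--K_{s^+} & \text{if } j>\ell.
 \end{cases}
\end{equation}
The \define{theta-polynomial} of $\tau$ is the iterated residue
\begin{equation}\label{e.Theta}
 \Theta_\tau=\Res\ \prod_{j=1}^N z_j^{m_j}\,W_j(z_j),
\end{equation}
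where all factors are expanded in powers of $z_i/z_j$ for $i<j$.

By Appendix~\ref{s.A}, this is $R^\tau\cdot c(1)_{\lambda_1}\cdots c(N)_{\lambda_N}$, with the following entries. We have $c(j)=c(V-E_p-F_q)$ for $j\leq\ell$ and $c(j)=c(E_{p^*}/E_p)$ for $j>\ell$. The indices are
\[
 \lambda_j=\begin{cases}
 p+q-1+m_j & \text{if } j\leq\ell,\ q>0,\\
 p+q-1+k(s)-\rho_j & \text{if } j\leq\ell,\ q<0,\\
 p-p^*+k(s)-k(s^+) & \text{if } j>\ell,
 \end{cases}
\]
and the operator is
\[
 R^\tau=\frac{\prod_{i<j\leq\ell}(1-R_{ij})}{\prod_{j\leq\ell,\ i\leq\rho_j}(1+R_{ij})}
 \cdot\prod_{j>\ell}\frac{\prod_{L_i\text{ in }D_j^-}(1-R_{ij})}{\prod_{L_i\text{ in }K_{s^+}}(1-R_{ij})}.
\]
When $S$ is a chain, $N=\ell$ and we obtain \eqref{e.theta}.

In the bundle of isotropic flags $E_\bullet$, let $\Omega_\tau$ be the closure of the \emph{equality locus}, where $\dim(E_p\cap F_q)=k(p,q)$ for all $(p,q)\in S$. The locus and its class on $X$ are defined by pulling back along the section given by $E_\bullet$. This class is the fundamental class whenever the locus has the expected codimension.

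\begin{thm}\label{t.C}
For a lattice triple $\tau$, the locus $\Omega_\tau$ in the flag bundle is a Schubert variety of codimension $\sum\lambda_j$, and $[\Omega_\tau]=\Theta_\tau$.
\end{thm}

By the splitting principle, we may suppose that $F_\bullet$ is complete, and that $X$ is the bundle of complete isotropic flags $E_\bullet$ over a base carrying $V$ and $F_\bullet$. Our constructions are locally trivial over this base, so geometric assertions can be checked when it is a point. We then choose a basis with $e_a$ pairing only with $e_{-a}$ and $F_q=\langle e_a\mid a\geq q\rangle$. A subspace $K$ has \define{type} $J$ if $\dim(K\cap F_q)=\#\{a\in J\mid a\geq q\}$ for all $q$. The type of an isotropic subspace satisfies $J\cap(-J)=\emptyset$.

\subsection{Basic case}

Let $H$ and $H'$ be bundles on a variety $Y$, and let $Y'\subseteq\P(H)$ be the zero scheme of a regular section $L\to H'$. By (b) and (c),
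\begin{equation}\label{e.basic}
 \pi_*\big(f(t)\,[Y']\big)=\Res\big(f(z)\,(H'-H)(z)\big)\,[Y].
\end{equation}

\subsection{Dominant case}\label{ss.dom}

Let $q_1\geq\cdots\geq q_\ell$ be any sequence whose set $A$ lies in $[-n,n]$ and satisfies (t3). Let $Z=Z(q)$ be the set of isotropic flags $D_1\subset\cdots\subset D_\ell$ with $\dim D_j=j$ and $D_j\subseteq F_{q_j}$. Let $Z^\circ$ be the subset where $D_\ell$ has type $A$.

\begin{lem}\label{l.irr}
The set $Z$ is irreducible, and $Z^\circ$ is open and dense in it.
\end{lem}

\begin{proof}
Dropping the isotropy condition gives a tower of projective bundles $Z'\supseteq Z$. A general vector of $F_{q_j}$ adds the smallest available index to the type of $D_{j-1}$, so $D_\ell$ has type $A$ at a general point of $Z'$. By semicontinuity, $Z^\circ$ is open in $Z$. It contains the flag spanned by $e_{v_1},e_{v_2},\ldots$. It remains to prove irreducibility.

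First suppose $q$ is strictly decreasing, so that $A=\{q_1,\ldots,q_\ell\}$. We use descending induction on $\sum q_j$. If all $q_j>0$, then $Z=Z'$. Otherwise let $-m$ be the largest negative entry. Let $\sigma$ be the simple reflection exchanging $1$ and $-1$ if $m=1$, and exchanging $\pm(m-1)$ with $\pm m$ if $m>1$. Then $\sigma q$ is strictly decreasing and satisfies (t3), and $\sigma q_j\geq q_j$ for all $j$, strictly for some $j$. The minimal parabolic subgroup $P_\sigma$ moves only $F_m$ and $F_m^\perp$, so it preserves every $F_{q_j}$. We claim
\[
 Z(q)=P_\sigma\cdot Z(\sigma q),
\]
which is irreducible by induction.

The inclusion $\supseteq$ is clear. Both sides are unions of Schubert cells, so for the converse it suffices to consider a coordinate flag, given by a sequence $x$ with $x_j\geq q_j$ and distinct absolute values. Then $\sigma x$ also lies in $Z(q)$, and we show that $x$ or $\sigma x$ lies in $Z(\sigma q)$. If $\sigma$ changes only one entry $q_j$, this holds because $q_j\leq x_j<\sigma q_j$ implies $\sigma x_j\geq\sigma q_j$. Otherwise $\sigma$ changes two entries, $q_i=m-1$ and $q_j=-m$. Now $x$ fails only if $x_i=m-1$ or $x_j=-m$, and $\sigma x$ fails only if $x_i=m$ or $x_j=1-m$. Since $|x_i|\neq|x_j|$, they cannot both fail.

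For general $q$, list $A$ as $a_1>\cdots>a_\ell$, and define $\phi(j)$ by $a_{\phi(j)}=q_j$. Then $\phi$ is weakly increasing, $\phi(j)\geq j$, and $\phi(\ell)=\ell$. The pairs $(C_\bullet,D_\bullet)$ with $C_\bullet\in Z(a)$ and $D_j\subseteq C_{\phi(j)}$ form a tower of projective bundles over $Z(a)$. We claim this tower maps onto $Z(q)$. Without the isotropy condition, the analogous map to $Z'$ is proper. It is also dominant, since at a general point one can take $C_i=D_\ell\cap F_{a_i}$. So it is surjective, and the claim follows because $C_\ell=D_\ell$.
\end{proof}

Let $Z_j=Z(q_1,\ldots,q_j)$, with its reduced structure. The hypotheses pass to initial segments, so $Z_j$ is a Schubert variety; in particular it is Cohen--Macaulay \cite{BK}. Let $\QQ_j\to Z_{j-1}$ be the bundle of isotropic lines $L_j=D_j/D_{j-1}$ in $D_{j-1}^\perp/D_{j-1}$. By the definition of $\rho_j$, we have $F_{q_j}\subseteq D_{\rho_j}^\perp$ on $Z_{j-1}$.

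\begin{lem}\label{l.reg}
The section $L_j\to D_{\rho_j}^\perp/F_{q_j}$ on $\QQ_j$ is regular, and its zero scheme is $Z_j$.
\end{lem}

\begin{proof}
This is clear if $q_j>0$, so let $q_j<0$. Since $-q_j\notin A$ and $[q_i,v_i]\subseteq A$, we have $v_i>-q_j$ exactly when $q_i>-q_j$. Hence
\begin{equation}\label{e.rho}
 D_j\cap F_{q_j}^\perp=D_{j-1}\cap F_{q_j}^\perp=D_{\rho_j}\qquad\text{on }Z_j^\circ.
\end{equation}
Dually, $D_{j-1}^\perp\to D_{\rho_j}^\perp/F_{q_j}$ is surjective there, so the section is transverse to zero along the fibers of $\QQ_j$. The zero scheme has support $Z_j$, in which $Z_j^\circ$ is dense by Lemma~\ref{l.irr}. It therefore has the expected codimension and is generically reduced. As $\QQ_j$ is Cohen--Macaulay, the section is regular and its zero scheme is reduced.
\end{proof}

\subsection{Main case}\label{ss.main}

We use the following observation.
\begin{enumerate}
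\item[($\dagger$)] Suppose a variety carries isotropic subbundles $H_p\subseteq V$, one for each row, with $H_p\subseteq H_{p^*}$ and $\rk H_p\leq n+1-p$. Then the complete isotropic flags $E_\bullet$ with $H_p\subseteq E_p$ form a smooth projective fibration over it, with irreducible fibers.
\end{enumerate}
Indeed, one chooses the largest of these $E_p$ in an isotropic Grassmannian of $H_p^\perp/H_p$, then each $E_p/H_p$ in a Grassmannian of $E_{p^*}/H_p$, and finally completes the flag.

Put $Y_0=X$. For $j\leq\ell$, let $Y_j$ be the zero scheme of $L_j\to D_{\rho_j}^\perp/F_{q_j}$ in the bundle $\P(E_{p_j}/D_{j-1})$ over $Y_{j-1}$. By induction, this projective bundle is the fibration ($\dagger$) over $\QQ_j$, where $H_p$ is the largest $D_i$ with $i\leq j$ and $p_i\geq p$ (or zero if there is none). By Lemma~\ref{l.reg}, the section is regular, and $Y_j$ is the fibration ($\dagger$) over $Z_j$. In particular $Y_j$ is a Cohen--Macaulay variety. Since $V/D_{\rho_j}^\perp=D_{\rho_j}^*$, formula \eqref{e.basic} applies to $Y_j\to Y_{j-1}$ with $H'-H=W_j$.

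Suppose now that $S$ is a chain, so $N=\ell$. With $t_j=c_1(L_j^*)$, Lemma~\ref{l.tower} gives
\begin{equation}\label{e.push}
 \pi_*\Big(\prod_j t_j^{m_j}\,[Y_N]\Big)=\Theta_\tau .
\end{equation}
A point of $Y_N$ consists of a flag $E_\bullet$, subspaces $K_s\subseteq E_p\cap F_q$ of dimension $k(s)$ with $K_{s^-}\subseteq K_s$, and a complete flag in each $K_s/K_{s^-}$. Forgetting these complete flags gives a tower of projective bundles $Y_N\to\widetilde\Omega$, along which $\prod t_j^{m_j}$ pushes forward to $1$, by (c). The subset of $\widetilde\Omega$ where every $K_s$ equals $E_p\cap F_q$ is open, is nonempty by (t2), and maps isomorphically onto the equality locus. Since $\widetilde\Omega$ is irreducible, it maps birationally onto $\Omega_\tau$. Thus $\Omega_\tau$ is irreducible and Borel-stable, and the left side of \eqref{e.push} is $[\Omega_\tau]$.

\subsection{General case}\label{ss.gen}

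For arbitrary $S$, construct $Y_\ell\to Z_\ell$ from the rim as above. It is the fibration ($\dagger$) in which $H_p=K_s$, for $s$ the last rim position in row $p$. We extend both towers, keeping $H_p$ equal to the largest bundle constructed so far in row $p$.

Let $j>\ell$ belong to the inner position $s=(p,q)$. We first check that $K_{s^-}\subseteq K_{s^+}$. If $s^-$ is inner, then $K_{s^-}\subseteq K_{(s^-)^+}$ by induction. If $s^-$ is on the rim, it precedes the first element of row $p^*$. In either case the inclusion follows, because the bundles increase along row $p^*$. So we may define inductively
\[
 Z_j=\P(K_{s^+}/D_j^-)\to Z_{j-1},
\]
with tautological bundle $L_j=D_j/D_j^-$.

On $Y_{j-1}\times_{Z_{j-1}}Z_j$ we have $D_j^-=H_p\subseteq E_p$ and $D_j\subseteq K_{s^+}\subseteq H_{p^*}\subseteq E_{p^*}$. Let $Y_j$ be the zero scheme of $L_j\to E_{p^*}/E_p$. This is the fibration ($\dagger$) over $Z_j$, with $H_p$ enlarged to $D_j$. The enlargement lowers the dimension of one Grassmannian by $p-p^*=\rk(E_{p^*}/E_p)$, and leaves the others unchanged. So the section is regular, $Y_j$ is a Cohen--Macaulay variety, and \eqref{e.basic} applies with $H'-H=W_j$. Hence \eqref{e.push} holds again.

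The points of $Y_N$ have the same description as before, with the additional inclusions $K_s\subseteq K_{s^+}$ for inner $s$. These inclusions are automatic when every $K_s$ equals $E_p\cap F_q$. So the argument following \eqref{e.push} applies without change, and Theorem~\ref{t.C} is proved. \qed

\bigskip

We now show that the theorem covers every locus. Take nonempty sets $P$ and $Q^+$ in $[1,n]$, indexing two partial isotropic flags. Let $Q=Q^+\cup\{1-q\mid q\in Q^+,\ q>1\}$, so that $Q$ also indexes the orthogonal complements.

\begin{cor*}
For any relative position of the two flags, the function $k(p,q)=\dim(E_p\cap F_q)$ on $S=P\times Q$ is a lattice triple $\tau$. The closure of the corresponding stratum has class $\Theta_\tau$.
\end{cor*}

\begin{proof}
Two isotropic flags have a common adapted basis, so these numbers determine the pair up to isometry. Thus the stratum is the equality locus, and only (t3) needs proof. Let $J$ be the type of $E_{\min P}$. The rim consists of the positions $(p,\max Q)$ and $(\min P,q)$, so
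\[
 \#\{j\leq\ell\mid q_j\geq q\}=\#\{a\in J\mid a\geq q\}\qquad\text{for }q\in Q.
\]
Cut the nonzero integers in $[-n,n]$ into intervals beginning at $-n$ and at the elements of $Q$. Negation permutes these intervals. The set $A$ consists of the lowest $\#(J\cap I)$ elements of each interval $I$ which begins in $Q$. Since $J\cap(-J)=\emptyset$, we have $\#(J\cap I)+\#(J\cap(-I))\leq\#I$, including when $I=-I$. Therefore $A\cap(-A)=\emptyset$.
\end{proof}

For the Schubert variety $\Omega_w$ of a signed permutation $w\neq1$, take $k(p,q)=\#\{i\geq p\mid w(i)\leq-q\}$. With $w(0)=0$, one may use $P=\{p\mid w(p-1)>w(p)\}$, and for $Q^+$ the same set for $w^{-1}$.

\begin{ex*}
Let $w=\bar2\,3\,1$, one of the patterns excluded in \cite{L}. Then $S=\{1,3\}\times\{2,-1\}$. The rim is $(3,2),(1,2),(1,-1)$, with $k=0,1,2$, and the inner position $(3,-1)$ has $k=1$. We get
\begin{align*}
 [\Omega_w]&=\frac{1-R_{12}}{(1+R_{12})(1-R_{13})(1-R_{23})}\cdot c(1)_2\,c(2)_0\,c(3)_1\\
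 &=c_2(V-E_1-F_2)\,c_1(V-E_3-F_{-1})-c_3(V-E_1-F_2).
\end{align*}
\end{ex*}

\begin{rmk}\label{r.AF}
For a lattice triple which is a chain, the image of $\widetilde\Omega$ is the locus where $\dim(E_p\cap F_q)\geq k(p,q)$ for all $(p,q)\in S$. So Theorem~\ref{t.C} gives the formula of \cite[Theorem~2]{AF} for the triples of that paper which satisfy (t3).

Their conditions do not imply (t3), and the theorem can fail without it. The list $\tau=(1\,4,\ 2\,2,\ 3\,\bar4)$ satisfies (c1)--(c5) of \cite{AF} and has $\lambda=(4,1,1,1)$, of size $7$. Here $A=\{3,-4,-3,-2\}$. For $n\geq5$, the condition $E_2\cap F_5\neq0$ implies both $E_2\cap F_3\neq0$ and $\dim(E_2\cap F_5^\perp)\geq4$. So even in the flag variety, the locus of $\tau$ contains a subvariety of codimension $6$.

In fact (t3) is the exact condition. \emph{Let $\tau$ be a type C triple in the sense of \cite{AF}, with $\lambda_\ell>0$, and let $w=w(\tau)$ be its signed permutation. The inequalities of $\tau$ define $\Omega_w$ if and only if {\rm(t3)} holds.}

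To see this, we recall the properties of $w$ from \cite[Remark~2]{AF} and \cite{L}. It has length $|\lambda|$, and the flag $E_p=\langle e_{-w(i)}\mid i\geq p\rangle$ attains the conditions with equality. Let $x_j$ be the least nonzero integer $\geq q_j$ whose absolute value differs from $|x_1|,\ldots,|x_{j-1}|$. Then $x_j$ has the sign of $q_j$ and occurs in $-w$ at a place $\geq p_j$. The remaining entries of $w$ are positive and increasing. If $q_\ell<0$, exactly $\rho_\ell$ of the $x_j$ exceed $|q_\ell|$.

If (t3) holds, the locus is irreducible of codimension $|\lambda|$ and contains $\Omega_w$, so the two agree. If (t3) fails, let $j$ be the first index with $x_j\neq v_j$. Then $v_j<x_j<0$, and $-v_j=x_i$ for some $i<j$. The number of integers in $[1,|q_\ell|]$ other than $|x_1|,\ldots,|x_\ell|$ is $|q_\ell|-\ell+\rho_\ell=p_\ell-1-\lambda_\ell$. Hence $b=w(p_\ell-1)$ satisfies $b>|q_\ell|\geq x_i$. Replace the entries $x_i,x_j,-b$ of $-w$ by $b,v_j,x_j$, respectively. The new flag satisfies the inequalities of $\tau$. It has a smaller value of $\dim(E_{p_\ell}\cap F_{x_j})$, so it lies outside $\Omega_w$.
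\end{rmk}

\section{Type B: odd orthogonal forms}\label{s.B}

Let $V$ have rank $2n+1$ and a nondegenerate quadratic form, and put $M=\det V$. We assume that the flags include maximal isotropic bundles $E_1$ and $F_1$, which need not occur in $\tau$. Lattice triples, $\Omega_\tau$, $\lambda$, and $R^\tau$ are defined as in \S\ref{s.C}.

Let $r=\#\{j\leq\ell\mid q_j>0\}$. For $j\leq r$, subtract $M$ from the bundle $W_j$ of \eqref{e.W}, so that $c(j)=c(V-E_{p_j}-F_{q_j}-M)$. With this change, define $\Theta_\tau$ by \eqref{e.Theta}.

\begin{thm}\label{t.B}
We have $2^r[\Omega_\tau]=\Theta_\tau$. The closure of the stratum of any relative position is $\Omega_\tau$ for a lattice triple with $S=P\times Q$.
\end{thm}

\subsection{Basic case}

For $q_j>0$, the subvariety $Z_j=\P(F_{q_j}/D_{j-1})$ of the quadric bundle $\QQ_j$ is no longer cut out by the section of Lemma~\ref{l.reg} in the expected codimension. For these steps, the Proposition of Appendix~\ref{s.quad} replaces \eqref{e.basic}.

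\subsection{Dominant case}\label{ss.domB}

The proof of Lemma~\ref{l.irr} is unchanged, with $e_0$ added to the basis. Lemma~\ref{l.reg} holds for $q_j<0$, with one more verification. The linear space $\P(U)$, where $U=(F_{q_j}\cap D_{j-1}^\perp)/D_{j-1}$, must meet the quadric transversally at $L_j$. This means that $L_j\not\subseteq U^\perp=(F_{q_j}^\perp+D_{j-1})/D_{j-1}$, which holds on $Z_j^\circ$ by \eqref{e.rho}.

\subsection{Main and general cases}\label{ss.mainB}

For $j\leq r$, let $Y_j$ be the inverse image of $Z_j$ under the smooth map $\P(E_{p_j}/D_{j-1})\to\QQ_j$. These $Y_j$ are nonsingular, and $[Y_j]$ is the restriction of $[\P(F_{q_j}/D_{j-1})]$. Apply Appendix~\ref{s.quad} to $E_{p_j}/D_{j-1}$ and $F_{q_j}/D_{j-1}$ inside $D_{j-1}^\perp/D_{j-1}$, whose determinant is $M$. This gives
\[
 2\,\pi_*\big(f(t_j)[Y_j]\big)=\Res\big(f(z)W_j(z)\big)\,[Y_{j-1}].
\]
The steps $j>r$, the argument following \eqref{e.push}, and the proof of the Corollary of \S\ref{s.C} are unchanged. \qed

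\section{Type D: even orthogonal forms}\label{s.D}

Let $V$ have rank $2n$ and a nondegenerate quadratic form, and assume again that $E_1$ and $F_1$ are given. We keep the indexing of \S\ref{s.C}, so our triples correspond to the shifted triples $\tau^+$ of \cite[\S4]{AF}. We work in the component of the flag bundle determined by the parity of $\dim(E_1\cap F_1)$.

A \define{lattice triple of type D} satisfies (t1), (t3), and:
\begin{enumerate}
\item[(t2$'$)] Some flag in this component lies in the equality locus, and has its largest intersection $E_p\cap F_q$, for $(p,q)\in S$, of type $A$.
\end{enumerate}
The type is taken with respect to a complete flag refining $F_\bullet$. Let $\Omega_\tau$ be the closure of the set of flags in (t2$'$). We will see that it does not depend on the refinement.

The new feature is that $Z(q)$ can be reducible. Let $\mu$ be the largest $m>0$ such that
\[
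 -m\in A\qquad\text{and}\qquad\{1,\ldots,m\}\subseteq A\cup(-A),
\]
or $\mu=0$ if there is none. If $\mu>0$, then neither $\mu$ nor $-\mu-1$ lies in $A$. So $-\mu$ is one of the $q_j$, and $F_{\mu+1}=F_{-\mu}^\perp$ is given. Let $\mu_1<\cdots<\mu_h$ be the integers $m\in[1,\mu]$ with $-m\in A$, and put $\mu_0=\mu$.

We place \emph{auxiliary indices} $(b,i)$ before $1,\ldots,N$. They range over $0\leq b\leq h$ and $1\leq i\leq\mu_b$, and are ordered by increasing $b$ and then decreasing $i$. Define formal flags $G^b$ as follows. For $i>\mu_b$, put $G^b_i=G^{b-1}_i$, where $G^{-1}=F$. For $i\leq\mu_b$, put $G^b_i=G^b_{i+1}+L_{b,i}$, except that $G^b_1=G^b_2+L_{b,1}^*$ when $b\geq1$. Set
\begin{align*}
 W_{0,i}&=G^0_{i+1}-F_{i'}, & m_{0,i}&=i-i',\\
 W_{b,i}&=G^b_{i+1}-G^{b-1}_{\max(i-1,1)}, & m_{b,i}&=0\qquad(b\geq1).
\end{align*}
Here $i'$ is the largest integer in $[1,i]$ such that $F_{i'}$ or $F_{i'}^\perp$ occurs in $\tau$, or $i'=1$ if there is none. Write $G=G^h$, with $G_{-m}=F_{-m}$ for $m>\mu$.

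Let $\psi$ be the increasing bijection from $A$ to $\widehat A=(A\smallsetminus[-\mu,\mu])\cup[1,\mu]$. For $j\leq\ell$, put $\hat q_j=\psi(q_j)$, define $\hat\rho_j$ from $\hat q$ as before, and set
\[
 W_j=V-E_{p_j}-G_{\hat q_j}+D_{j-1}-D_{\hat\rho_j}^*.
\]
For $j>\ell$, keep \eqref{e.W}. Let $r=\#\{j\leq\ell\mid\hat q_j>0\}$, and for $j\leq r$ define the Euler class
\[
 \varepsilon_j=(-1)^{\dim(E_1\cap F_1)+h+j-1}\,\ctop(E_1/E_{p_j})\,\ctop(G_1/G_{\hat q_j}).
\]
The last factor is a signed monomial in the $z_{h,i}$, multiplied by $\ctop(F_{\mu+1}/F_{q_j})$ when $q_j>\mu$. The \define{eta-polynomial} of $\tau$ is
\begin{equation}\label{e.Eta}
 \Eta_\tau=\Res\ \prod_{j=1}^r z_j^{m_j-1}\big(W_j(z_j)-\varepsilon_j\big)\cdot\prod_{\iota}z_\iota^{m_\iota}\,W_\iota(z_\iota),
\end{equation}
where $\iota$ runs over the auxiliary indices and $r+1,\ldots,N$.

\begin{thm}\label{t.D}
For a lattice triple of type D, the locus $\Omega_\tau$ in the flag bundle is a Schubert variety, and $2^r[\Omega_\tau]=\Eta_\tau$.
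\end{thm}

\subsection{Basic case}

Besides \eqref{e.basic}, we use the even rank case of Appendix~\ref{s.quad}.

\subsection{Dominant case}

First suppose $\mu=0$; this property passes to initial segments of $q$. Then Lemma~\ref{l.irr} holds, and only the choice of $\sigma$ in its proof changes. Let $-m$ be the largest negative entry of the strict sequence $q$. Let $g$ be the least positive integer outside $A\cup(-A)$, so $g<m$.
\begin{itemize}
\item If $g>1$, let $\sigma$ exchange $\pm(g-1)$ with $\pm g$.
\item If $g=1$ and $m>2$, let $\sigma$ exchange $\pm(m-1)$ with $\pm m$.
\item If $g=1$ and $m=2$, let $\sigma$ exchange $-2$ with $1$, and $-1$ with $2$.
\end{itemize}
The members of $F_\bullet$ moved by $P_\sigma$ have indices $\{g,1-g\}$, $\{m,1-m\}$, and $\{2,1,-1\}$, respectively. None of these lies in $A$. The sequence $\sigma q$ is strictly decreasing, and it raises some entries of $q$ and lowers none. It still has $\mu=0$, since it omits the absolute value $g-1$, $1$, or $2$, respectively. The check on coordinate flags is as before. Lemma~\ref{l.reg} for $q_j<0$ now follows as in \S\ref{ss.domB}.

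Next let $\mu$ be arbitrary, and fix a complete flag $G^0=F$. Let $T$ be the tower of projective bundles $\P\big(G^{b-1}_{\max(i-1,1)}/G^b_{i+1}\big)$, for $b\geq1$, with tautological bundles $L_{b,i}$. In passing from $G^{b-1}$ to $G^b$, the members with indices $\mu_b,\ldots,2$ are moved in turn, each in a projective line. The maximal member is then replaced by the other maximal isotropic space containing $G^b_2$. Its quotient by $G^b_2$ is $L_{b,1}^*$, so the formal flags $G^b$ become actual isotropic flags on $T$.

Each interval $[q_j,v_j]$ lies either inside or outside $[-\mu,\mu]$. It follows that the sequence $\hat q$ has values $\hat v_j=\psi(v_j)$. Its set is therefore $\widehat A$, which satisfies (t3) and has $\mu=0$. Let $\widehat Z\to T$ be the bundle with fibers $Z(\hat q)$, formed with respect to $G$. It is irreducible by the case just treated.

\begin{lem}\label{l.move}
Forgetting the flags $G^b$ maps $\widehat Z$ birationally onto the closure of $Z^\circ=Z(q)^\circ$.
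\end{lem}

\begin{proof}
Label the Schubert cell of a flag by $(g_\mu,\ldots,g_1)$ if its coordinate flag has $G_i=G_{i+1}+\langle e_{g_i}\rangle$. Suppose $g_i>g_{i-1}$. As in the Bott--Samelson construction, the pairs consisting of a flag in this cell and a different choice of $G_i$ map isomorphically onto the cell with $g_i$ and $g_{i-1}$ exchanged. Replacing the maximal member changes the sign of $g_1$.

We begin with $(\mu,\ldots,1)$. At stage $b$, the entry $\mu_b$ exceeds every entry to its right; it is carried to the end and negated. The final label is $A\cap[-\mu,\mu]$, in decreasing order. So a dense open set $T^\circ\subseteq T$ maps isomorphically onto that cell. The cell consists of the flags $G$ such that $G_1/F_{\mu+1}$ has type $A\cap[-\mu,\mu]$ and
\[
 G_{\psi(a)}=G_1\cap F_a\qquad\text{for }a\in A\cap[-\mu,\mu].
\]

Consider the dense open subset of $\widehat Z$ which lies over $T^\circ$ and on which $D_\ell$ has type $\widehat A$ with respect to $G$. On it,
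\[
 G_1=(D_\ell\cap F_{\mu+1}^\perp)+F_{\mu+1}.
\]
Hence $D_\ell$ has type $A$ with respect to $F$, and $D_j\subseteq G_{\hat q_j}\subseteq F_{q_j}$. So this subset maps to $Z^\circ$. The two displayed formulas define the inverse morphism.
\end{proof}

\subsection{Main and general cases}

Observation ($\dagger$) holds in a fixed component of the flag bundle, provided that any $H_p$ of rank $n$ is in the family of $E_1$. Such an $H_p$ occurs only if $\ell=n$, and then (t2$'$) guarantees the proviso.

Carry out the constructions of \S\S\ref{ss.main}--\ref{ss.gen} with the closure of $Z^\circ$ in place of $Z_\ell$. This closure is irreducible by Lemma~\ref{l.move}. It is stable under changing the complete flags in the quotients $K_s/K_{s^-}$, because $Z^\circ$ is. The argument following \eqref{e.push}, with (t2$'$) in place of (t2), shows that $\Omega_\tau$ is irreducible and that
\[
 [\Omega_\tau]=\pi_*\Big(\prod_{j=1}^N t_j^{m_j}\,[Y_N]\Big).
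\]
The condition on the type is open in the equality locus, so $\Omega_\tau$ is a component of the closure of that locus. The stabilizer of the given partial flag $F_\bullet$ is connected, since the flag includes $F_1$. It therefore preserves $\Omega_\tau$, which is thus independent of the refinement.

We may now take the refinement to be the universal one, $G^0$. It lives on the tower of bundles $\P(F_{i'}/G^0_{i+1})$, along which $\prod_i t_{0,i}^{m_{0,i}}$ pushes forward to $1$. By Lemma~\ref{l.move}, and since $Y_N$ is smooth over the closure of $Z^\circ$, we may also replace $Y_N$ by its pullback to $\widehat Z$.

The result is a single tower over $X$. Its auxiliary steps are projective bundles, and by (c) they contribute the factors $W_{b,i}(z_{b,i})$. The remaining steps are those of \S\ref{ss.mainB}, for the flag $G$ and the sequence $\hat q$. For $j\leq r$, the maximal isotropic bundles $E_1/D_{j-1}$ and $G_1/D_{j-1}$ meet in dimension congruent to $\dim(E_1\cap F_1)+h+j-1$ modulo $2$. So Appendix~\ref{s.quad} gives
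\[
 2\,\pi_*\big(f(t_j)[Y_j]\big)=\Res\big(f(z)\,z^{-1}(W_j(z)-\varepsilon_j)\big)\,[Y_{j-1}].
\]
Formula \eqref{e.basic} applies for $j>r$, and Lemma~\ref{l.tower} yields \eqref{e.Eta}. \qed

\begin{cor*}
Let $S=P\times Q$ with $1\in Q$. For any relative position, $k(p,q)=\dim(E_p\cap F_q)$ is a lattice triple of type D, and $\Omega_\tau$ is the closure of the corresponding stratum. In particular, Theorem~\ref{t.D} applies to every Schubert variety of type D.
\end{cor*}

\begin{proof}
Condition (t3) holds as in type C. The equality locus is the inverse image of one orbit of the connected stabilizer of $F_\bullet$, so it is irreducible. The largest intersection and the isotropic space $\langle e_a\mid a\in A\rangle$ have the same dimension, and meet each $F_q$, $q\in Q$, in the same dimension. So the stabilizer carries one to the other. This proves (t2$'$), and the open set it describes is dense in the equality locus.
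\end{proof}

\begin{rmk}
For a chain satisfying (t3), the strict inequality (d3) of \cite{AF} implies $\mu=0$. In that case there are no auxiliary indices, $\Omega_\tau$ is the closure of the equality locus, and \eqref{e.Eta} is the multi-eta polynomial of \cite{AF}. Indeed, in a term containing $\varepsilon_j$, the variable $z_j$ appears only through $z_j^{m_j-1}$ and nonnegative powers from later factors. Such a term survives only if $m_j=0$ and no raising operator involves $j$. This is the effect of their operators $\delta_j$.

A small example with $\mu>0$ is $\tau=(1\,2,\ 3\,2,\ 1\,\bar2)$. The inequalities define $\Omega_\tau$ together with a second component of the same codimension $3$, on which $\dim(E_2\cap F_1)\geq2$. Here $\mu=2$, $h=1$, and $\hat q=(2,1)$. The theorem computes $[\Omega_\tau]$ alone, as the pushforward of a Pfaffian from $\P(F_1/F_3)$.
\end{rmk}

\section{$K$-theory}\label{s.K}

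In this section the characteristic is zero. We work in $K(X)$ in type C, and in $K(X)[\frac12]$ in types B and D. For a vector bundle $H$, redefine
\[
 H(z)=\sum_d(z-1)^d\,[\textstyle\bigwedge^dH^*],\qquad\ctop(H)=H(0).
\]
Since $H(z)\equiv z^{\rk H}$ modulo nilpotents, it is an invertible Laurent polynomial, and $W(z)$ is defined for virtual bundles. Put $[L_\iota]=1-z_\iota$, so that
\[
 L_i(z_j)=\frac{z_j-z_i}{1-z_i},\qquad L_i^*(z_j)=z_i+z_j-z_iz_j.
\]
In type D, multiply $\varepsilon_j$ by $\sqrt{\det(E_1/D_{j-1})\det(G_1/D_{j-1})}$. Here and below, the square root is the unique one congruent to $1$ modulo nilpotents, given by the binomial series. Let $\Phi_\tau$ be the product in \eqref{e.Theta} or \eqref{e.Eta}, read with these conventions. In type C, set $r=0$.

\begin{thm}\label{t.K}
For every lattice triple of type C, B, or D,
\[
 [\O_{\Omega_\tau}]=\Res\ \frac{\Phi_\tau}{\prod_\iota(1-z_\iota)\ \prod_{j=1}^r(2-z_j)},
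\]
where $\iota$ runs over all the indices.
\end{thm}

\begin{proof}
We use the same towers, with $t=1-[L]$. Fact (b) follows from the Koszul complex. Fact (c) becomes
\[
 \pi_*f(t)=\Res\frac{f(z)}{(1-z)H(z)}.
\]
Both sides vanish on multiples of $H(z)$, so it suffices to take $f=(1-z)^d$ with $0\leq d<\rk H$. The left side is $\pi_*[\O(-d)]=\delta_{d,0}$. So is the right side, by the residue theorem, since the only other possible pole is at $z=1$. It follows that $\pi_*t^{\rk H-1}=1$, as before. The steps $j\leq r$ are given by the second part of the Proposition of Appendix~\ref{s.quad}.

It remains to consider the birational maps. Schubert varieties have rational singularities \cite[\S3.4]{BK}. The varieties $Y_N$, and their pullbacks to $\widehat Z$, are smooth over bundles of Schubert varieties, and $Y_N\to\widetilde\Omega$ is smooth and surjective. So all these varieties have rational singularities. Each proper birational map in the proofs therefore carries the class of the structure sheaf to that of the structure sheaf. Lemma~\ref{l.tower} completes the proof.
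\end{proof}

\appendix

\section{Residues and raising operators}\label{s.A}

Let $\Lambda$ be the Chow ring of $X$, or the ring used in \S\ref{s.K}. Given series $\Phi_j\in\Lambda((z_j))[[z_1,\ldots,z_{j-1}]]$, their product is an iterated Laurent series. We write $\Res\prod\Phi_j$ for its coefficient of $z_1^{-1}\cdots z_N^{-1}$. It can be extracted one variable at a time, beginning with $z_N$.

\begin{lem}\label{l.tower}
Let $Y_N\to\cdots\to Y_0=X$ be projective morphisms, and let $t_j$ be the first Chern class of a line bundle on $Y_j$. Suppose there are integers $n_j$ such that, for all $j$ and all $d\geq0$,
\[
 n_j\,\pi_*\big(t_j^d\,[Y_j]\big)=\Res\big(z^d\,\Phi_j(t_1,\ldots,t_{j-1},z)\big)\,[Y_{j-1}].
\]
Then $n_1\cdots n_N\,\pi_*\big(f(t_1,\ldots,t_N)[Y_N]\big)=\Res\big(f\prod\Phi_j\big)$ for every power series $f$ over $\Lambda$.
\end{lem}

\begin{proof}
The $t_j$ are nilpotent, so the substitutions make sense. By the projection formula, pushing forward to $Y_{N-1}$ and multiplying by $n_N$ replaces $f$ by the coefficient of $z_N^{-1}$ in $f\Phi_N$. This is a power series in $z_1,\ldots,z_{N-1}$, and we conclude by induction.
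\end{proof}

The raising operator $R_{ij}$, for $i<j$, adds $1$ to the $i$th entry of an integer sequence and subtracts $1$ from the $j$th. A power series in these operators acts on $c(1)_{\lambda_1}\cdots c(N)_{\lambda_N}$ through the indices, and afterwards classes with negative index are set to zero. Since
\[
 \Res\ \prod_j\Big(z_j^{\lambda_j-1}\sum_d c(j)_d\,z_j^{-d}\Big)=c(1)_{\lambda_1}\cdots c(N)_{\lambda_N},
\]
multiplication by $z_i/z_j$ acts as $R_{ij}$. Suppose $W_j=U_j+\sum_{i<j}(a_{ij}L_i-b_{ij}L_i^*)$, where $U_j$ is a virtual bundle on $X$. In the Chow ring, fact (a) then gives
\[
 \Res\ \prod_j z_j^{m_j}W_j(z_j)=\prod_{i<j}\frac{(1-R_{ij})^{a_{ij}}}{(1+R_{ij})^{b_{ij}}}\cdot\prod_j c_{\lambda_j}(U_j),
\]
with $\lambda_j=\rk W_j+m_j+1$.

\section{Linear spaces in a quadric bundle}\label{s.quad}

Let $V$ be an orthogonal bundle on a nonsingular variety, with isotropic subbundles $E\subseteq E_1$ and $F\subseteq F_1$, where $E_1$ and $F_1$ are maximal. Let $\pi$ be the projection from the quadric bundle $\QQ\subseteq\P(V)$, with tautological bundle $L$ and $t=c_1(L^*)$. Put
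\[
 I(f)=\pi_*\big(f(t)\,[\P(E)]\,[\P(F)]\big),\qquad
 \varepsilon=(-1)^{\dim(E_1\cap F_1)}\ctop(E_1/E)\,\ctop(F_1/F).
\]
The Chow ring part of the following statement is equivalent to the Lemma of \cite[Appendix~B]{AF}.

\begin{prop*}
In the Chow ring,
\[
 2\,I(f)=\begin{cases}
 \Res f(z)\,(V-E-F-\det V)(z) & \text{if $\rk V$ is odd},\\
 \Res f(z)\,z^{-1}\big((V-E-F)(z)-\varepsilon\big) & \text{if $\rk V$ is even}.
 \end{cases}
\]
In $K$-theory with $2$ inverted, $I(f)$ is given by the same right sides, after dividing the integrand by $(1-z)(2-z)$ and multiplying $\varepsilon$ by $\kappa=\sqrt{\det E_1\det F_1}$.
\end{prop*}

\begin{proof}
We have $[\P(E)]=(E_1/E)(t)\,[\P(E_1)]$, and similarly for $F$. Absorbing these factors into $f$, we may assume $E=E_1$ and $F=F_1$.

In odd rank, the zero scheme of $L\to V/F^\perp$ on $\QQ$ is twice the hyperplane $\P(F)$ of $\P(F^\perp)$. Moreover $F^\perp/F\cong\det V$, which has trivial square and so has class $1$ in $K$-theory with $2$ inverted. Thus $(V-F-\det V)(t)$ equals $2[\P(F)]$ in the Chow ring, and $(2-t)[\P(F)]$ in $K$-theory. Now apply (c) to $\P(E)$.

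In even rank, $\QQ$ is a divisor of class $2t$, or $t(2-t)$ in $K$-theory. By the self-intersection formula, this class times $[\P(F)]$ is $(V/F)(t)$. Together with (c), this proves the claim when $f(0)=0$. It remains to treat $f=1$.

In the Chow ring, $I(1)$ is the intersection number of two maximal linear spaces in a quadric. It is $1$ if $\dim(E\cap F)$ is odd and $0$ otherwise, so $2I(1)=1-\varepsilon$, as required.

In $K$-theory, we may assume that $E$ is tautological on one component of the maximal orthogonal Grassmann bundle. Then $\P(E)\cap\P(F)$ is a transverse intersection, and is a Schubert variety if it is nonempty. By \cite[Theorem~3.3.4]{BK}, the structure sheaf of a Schubert variety pushes forward to that of its image, with no higher direct images. In the odd case the image is everything, so $I(1)=1$. In the even case it is the divisor $\Delta$ where $E\cap F\neq0$. The determinant of $E\to F^*$ is locally the square of the Pfaffian defining $\Delta$. Hence $[\O(-\Delta)]=\kappa$ and $I(1)=1-\kappa$.

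For the right side, let $u(z)=(V-E-F)(z)=F^*(z)/E(z)$, so that $u(1)=1$. We have $H^*(2)=\det H\cdot H(2)$ for any bundle $H$, and $E(2)E^*(2)=V(2)=F(2)F^*(2)$. These give $u(2)^2=\det E\det F$, so $u(2)=\kappa$. The form
\[
 \frac{u(z)\,dz}{z(1-z)(2-z)}
\]
has residues $-1$, $\kappa/2$, and $0$ at $z=1$, $2$, and $\infty$. Its residue at $0$ is therefore $1-\kappa/2$. Subtracting $(-1)^{\dim(E\cap F)}\kappa/2$ gives $1$ in the odd case and $1-\kappa$ in the even case, in agreement with $I(1)$.
\end{proof}

\end{document}
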